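\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\BPic}{\mathbf{Pic}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{A criterion for topological sections of Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S\to B$ be a Kodaira fibration, that is, a smooth non-isotrivial family of
compact connected curves of genus $g\geq2$ over a compact connected complex
curve. If $F$ is a fibre, the topological fundamental groups form an exact
sequence
$$(\ast_B)\quad 1\to\pi_1(F)\to\pi_1(S)\to\pi_1(B)\to1 ,$$
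which splits exactly when $S\to B$ has a continuous section. By analogy with
Grothendieck's section conjecture \cite{Gro}, Xu \cite{Xu} has asked whether
splittings account for holomorphic sections. The weak form of his question reads:
\medskip

if $(\ast_B)$ splits, does $S\to B$ have a holomorphic section?
\medskip

Lee and Serv\'an showed that a splitting need not itself come from a holomorphic
section (see the appendix to the revised version of \cite{Xu}, and \cite{LS} for
Lefschetz fibrations). Such examples bear on the weak form through finite \'etale
covers of $S$, a reduction studied in \cite{Xu}. Two cases escape that route and,
to our knowledge, were undecided.

The first is the case of a prescribed genus, and above all of the complete
intersection curves in the moduli space $M_g$. Their monodromy is the whole
mapping class group, and over $M_g$ itself there is no continuous section, even
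after abelianizing $\pi_1(F)$ (see \cite{LLSS}). The second is the question up to
deformation. Since $(\ast_B)$ does not see the complex structure, one might hope
that a splitting forces a holomorphic section on at least one Kodaira fibration
with the same exact sequence. We answer the question negatively in both cases.

\medskip

We work in the following setting. Let $\overline M\subset\mathbb P^N$ be an
integral complex projective surface, and $M$ a smooth open subset whose complement
$Z$ is finite. By a \emph{curve of degree $d$} we mean a smooth scheme-theoretic
intersection of $\overline M$ with a hypersurface of degree $d$ that misses $Z$.
Let $f:X\to M$ be a smooth projective family of connected curves of genus
$g\geq2$. Put $H=\h_1(F,\bZ)$ and $\Gamma=\pi_1(M)$. For a curve $B$ of degree $d$
we consider the sequence $(\ast_B)$ of $X_B=f^{-1}(B)$, and its quotient by the
commutator subgroup of $\pi_1(F)$:
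$$(\ast_B)^{ab}\quad 1\to H\to\pi_1^{[ab]}(X_B)\to\pi_1(B)\to1 .$$

\begin{thm}\label{main}
There are integers $m,d_0\geq1$, with $m$ dividing $2g-2$, such that the following
holds for all $d\geq d_0$.
\begin{enumerate}
\item For every curve $B$ of degree $d$,
$$(\ast_B)\text{ splits}\iff(\ast_B)^{ab}\text{ splits}\iff m\mid d .$$
When this is so, $X_B\to B$ has infinitely many homotopy classes of continuous
sections of positive self-intersection. If the group of coinvariants $H_\Gamma$ is
zero, then $m=1$.
\item Suppose that $H^\Gamma=0$, and let $B$ be a very general curve of degree
$d$. Then restriction $\BPic_{X/M}(M)\to\BPic_{X/M}(B)$ is bijective, and every
holomorphic section of $X_B\to B$ extends to a section of $f$.
\end{enumerate}
\end{thm}

Here $\BPic_{X/M}$ is the relative Picard scheme, and ``very general'' means
outside countably many proper Zariski closed subsets.

Let us outline the proof. Up to homotopy, a curve of degree $d$ consists of $d$
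copies of a punctured hyperplane section, glued to a surface that lies over a disc.
Over the punctured pieces there is no obstruction to a section. If the abelian
obstruction vanishes, what remains along their boundaries is a product of $O(d)$
commutators. The surface over the disc has genus of order $d^2$, which is more than
enough to absorb them. Holomorphic sections, on the other hand, are rigid, because
a section of the Jacobian is determined by its Abel--Jacobi class. It follows that
those which persist along a suitable pencil have no monodromy, and so come from
$M$.

Applied to the universal curve, the criterion decides the first case.

\begin{thm}\label{moduli}
For every $g\geq3$ there is a Kodaira fibration $S\to B$ of fibre genus $g$, with
surjective monodromy $\pi_1(B)\to\Mod_g$, such that
\begin{enumerate}
\item there are infinitely many homotopy classes of continuous sections, of
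positive self-intersection;
\item every algebraic curve in $S$ has degree divisible by $2g-2$ over $B$.
\end{enumerate}
For $g\geq4$ one can take for $B\subset M_g$ the intersection of the Satake
compactification with $3g-5$ general hyperplanes and a very general hypersurface
of any sufficiently large degree.
\end{thm}

The integer $2g-2$ is the largest possible, because of the relative canonical
class. The sections of positive self-intersection then decide the second case.

\begin{thm}\label{never}
There is a Kodaira fibration whose sequence $(\ast_B)$ splits, and such that no
Kodaira fibration with an isomorphic exact sequence has a holomorphic section. In
particular, none of its deformations has one.
\end{thm}

Several ingredients have precedents. The abelian obstruction is studied in
\cite{Mor89,Hil,LLSS,Xu}, and its arithmetic counterpart is related to $\BPic^1$
in \cite{HS}. Handles with trivial monodromy are used to reduce questions on
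surface groups to homology in \cite{Liv} and \cite[\S6]{DT}. Restriction theorems
of the type of Theorem \ref{main}(2) are due to Graber, Harris, Mazur and Starr
\cite{GHMS} and to Graber and Starr \cite{GS}; we give a direct proof of the form
we need. The covers used for Theorem \ref{never} are neighbourhoods of a section,
a device of Nakamura and Tamagawa (see \cite{Tam}).

Section \ref{sec-conj} collects the classical facts we use. Continuous sections
are built in \S\ref{sec-top}. The Abel--Jacobi class is recalled in
\S\ref{sec-aj} and applied in \S\ref{sec-pencil}, where the proof of Theorem
\ref{main} ends. Theorems \ref{moduli} and \ref{never} are proved in
\S\ref{sec-ex}.

\section{The topological section conjecture}\label{sec-conj}

\subsection{Sections and their self-intersection}

Let $S\to B$ be a smooth family of curves of genus $g\geq2$ over a compact curve of
genus $b\geq1$. The base and the fibre are aspherical. Hence homotopy classes of
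continuous sections correspond to splittings of $(\ast_B)$ up to conjugation by
$\pi_1(F)$.

A continuous section $\sigma$ is homotopic to a smooth one, whose normal bundle is
the vertical tangent bundle. Writing $K=c_1(\omega_{S/B})$, we therefore have
\begin{equation}\label{adj}
\sigma^2=\deg\sigma^*T_{S/B}=-K\cdot\sigma .
\end{equation}
We shall use two classical inequalities.

\begin{thm}[Milnor--Wood inequality, \cite{Woo,Mor88}]\label{MW}
Every continuous section satisfies $|\sigma^2|\leq 2b-2$.
\end{thm}

\begin{thm}[Arakelov \cite{Ara}]\label{Ara}
The family is non-isotrivial if and only if $K^2>0$. In that case every
holomorphic section has negative self-intersection.
\end{thm}

The signature of $S$ is $K^2/3$, so it is positive for a Kodaira fibration.

\subsection{Curves of degree $d$}\label{curves}

We return to the setting of Theorem \ref{main}. The forms $s$ of degree $d$ that
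cut out a curve $B_s$ of degree $d$ make up a non-empty Zariski open set $U_d$.
Since $U_d$ is connected, Ehresmann's theorem shows that any two of these curves
are related by an orientation-preserving diffeomorphism under which their
inclusions in $M$ are homotopic. So the oriented bundle $X_B\to B$ depends only on
$d$.

\begin{thm}[Lefschetz theorem, {\cite[Part II, \S5.1]{GM}}]\label{Lef}
Let $W\subset\mathbb P^N$ be a smooth connected quasi-projective variety of
dimension $r$, and $W'$ a general hyperplane section. Then
$\pi_i(W')\to\pi_i(W)$ is bijective for $i<r-1$ and surjective for $i=r-1$.
\end{thm}

Using the Veronese embedding, we see that every curve $B$ of degree $d$ is
connected and that $\pi_1(B)\to\Gamma$ is surjective.

\section{Construction of continuous sections}\label{sec-top}

\subsection{The abelian obstruction}

Let $\cH$ be the local system on $M$ with fibre $H$, and put $J=\BPic^0_{X/M}$. The
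scheme $\BPic^1_{X/M}$ is a bundle of real tori. The natural embedding
$X\to\BPic^1_{X/M}$ induces the abelianization map on the fundamental groups of the
fibres. Let
$$o\in\h^2(M,\cH)$$
be the primary obstruction to a continuous section of $\BPic^1_{X/M}$. The
obstruction for $\BPic^k_{X/M}$ is $ko$, so the relative canonical class shows that
$(2g-2)o=0$.

Let $B$ be a curve of degree $d$. Poincar\'e duality and \S\ref{curves} give
$$\h^2(B,\cH)\simeq\h_0(B,\cH)=H_\Gamma ,$$
and the restriction of $o$ corresponds to $o\cap[B]$. Thus, when $B$ has positive
genus,
\begin{equation}\label{abel}
(\ast_B)^{ab}\text{ splits}\iff o\cap[B]=0\text{ in }H_\Gamma .
\end{equation}

\begin{defi}
Fix a curve $C$ of degree $1$. We denote by $m$ the order of $o\cap[C]$ in
$H_\Gamma$.
\end{defi}

This integer divides $2g-2$, and equals $1$ if $H_\Gamma=0$.

Let $D\subset C$ be a closed disc and $C^\circ$ the closure of its complement. Fix
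a smooth oriented trivialization $X_D\simeq D\times F$. A continuous section of $X$
over $C^\circ$ restricts on $\partial D$ to a free loop in $F$, which we call its
\emph{boundary loop}.

\begin{lem}\label{block}
There are continuous sections $\sigma_1,\dots,\sigma_m$ of $X$ over $C^\circ$, a
compact connected oriented surface $Q$ whose boundary consists of $m$ copies of
$\partial D$, and a continuous map $\varphi:Q\to F$ that restricts to the boundary
loops of $\sigma_1,\dots,\sigma_m$.
\end{lem}

\begin{proof}
Since $C^\circ$ retracts by deformation onto a graph, $\BPic^1_{X/M}$ has continuous
sections over $C^\circ$. The boundary loop of such a section gives an element of
$$H=\h^2(D,\partial D;H)=\h^2(C,C^\circ;\cH),$$
namely the obstruction to extending it over $D$. Its image in
$\h^2(C,\cH)\simeq H_\Gamma$ is $o\cap[C]$, up to a sign convention which plays no
role. Adding a section of $J$ with class in $\h^1(C^\circ,\cH)$ changes this element
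by the coboundary of that class. By the exact sequence of the pair $(C,C^\circ)$,
the elements obtained fill the whole fibre of $H\to H_\Gamma$ over $o\cap[C]$.

The map $\pi_1(F)\to H$ is surjective and $C^\circ$ retracts onto a graph. So every
section of $\BPic^1_{X/M}$ over $C^\circ$ is homotopic to a section of $X$. Every
element of the above fibre is therefore the class of the boundary loop of a section
of $X$.

Let $\rho$ belong to this fibre. By the definition of $m$, so does $\rho-m\rho$.
Choose $\sigma_1,\dots,\sigma_{m-1}$ with boundary class $\rho$, and $\sigma_m$ with
boundary class $\rho-m\rho$. Represent the boundary loops by
$r_1,\dots,r_m\in\pi_1(F)$. Then $r_1\cdots r_m$ vanishes in $H$, so it is a product
of some number $c$ of commutators. This relation defines $\varphi$ on a surface $Q$
of genus $c$.
\end{proof}

\subsection{Degeneration to a cyclic cover}

\begin{lem}\label{cyclic}
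The disc $D$ can be chosen, independently of $d\geq2$, so that there is a branched
cover $p:\widetilde C\to C$ of degree $d$ with the following properties.
\begin{enumerate}
\item It is trivial over $C^\circ$.
\item The surface $P=p^{-1}(D)$ is connected, has $d$ boundary circles, and has
genus $h\geq(d-1)(d-2)/2$.
\item For every curve $B$ of degree $d$ there is an orientation-preserving
diffeomorphism $\widetilde C\to B$ that is homotopic, as a map to $M$, to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_0$ be a linear form defining $C$. Choose a linear form $\ell_1$ with
simple zeros on $C$, say $n$ of them, and a linear form $\ell_2$ vanishing at none
of these. The map $z=\ell_1/\ell_2:C\to\mathbb P^1$ has degree $n$ and is unramified
over $0$. After rescaling $\ell_2$, it is unramified over $|z|\leq2$. The preimage of
this disc is a union of $n$ disjoint closed discs. Let $D$ be a disc containing them
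in its interior.

Put $v=\ell_1^d-\ell_2^d$. It has $nd$ simple zeros on $C$, all inside $D$. Let
$\widetilde C$ be the smooth curve $w^d=v$ in the total space of $\mathcal O_C(1)$.
Over $|z|\geq2$ it splits into the sheets
$$w=\zeta\,\ell_1\,(1-z^{-d})^{1/d},\qquad\zeta^d=1,$$
which gives (1). It is totally ramified at the zeros of $v$, so $P$ is connected.
The Riemann--Hurwitz formula reads $2-2h-d=d-nd(d-1)$, that is,
$2h=(d-1)(nd-2)$. This gives (2).

For (3), consider the proper family, parametrized by $\tau\in\bC$, of the schemes
$$\{(x,w):x\in\overline M,\ w\in\mathcal O(1)_x,\ w^d=v(x),\ \ell_0(x)=\tau w\}.$$
The fibre at $0$ is $\widetilde C$. It lies over $M$, and the two equations have
independent differentials along it. So for small $\tau$ the fibres lie over $M$ and
form a differentiably trivial family. For $\tau\neq0$, projection to $\overline M$
identifies the fibre with the curve $\ell_0^d=\tau^dv$. This proves (3) for one curve
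of degree $d$, and hence for all of them by \S\ref{curves}.
\end{proof}

In particular $[B]=d[C]$ in $\h_2(M,\bZ)$, and $B$ has positive genus when $d\geq3$.
By \eqref{abel},
\begin{equation}\label{abel2}
\text{for }d\geq3,\qquad(\ast_B)^{ab}\text{ splits}\iff m\mid d .
\end{equation}

\subsection{A sufficient condition for splitting}

\begin{prop}\label{sections}
If $d$ is a sufficiently large multiple of $m$ and $B$ is a curve of degree $d$, then
$X_B\to B$ has infinitely many homotopy classes of continuous sections of positive
self-intersection.
\end{prop}

\begin{proof}
Take $D$ as in Lemma \ref{cyclic}, and then $\sigma_i$, $Q$, $\varphi$ as in Lemma
\ref{block}. Let $c$ be the genus of $Q$. None of these data depends on $d$. Write
$d=km$. By Lemma \ref{cyclic}(3) it suffices to treat the bundle
$p^*X_C\to\widetilde C$, which is trivialized over $P$.

For large $d$ we have $h\geq kc+1$. Let $T$ be a closed oriented surface of genus
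$h-kc$. By the classification of surfaces, $P$ is homeomorphic to the connected sum
of $T$ and $k$ copies of $Q$, compatibly with the orientations and with the
identifications of the boundary circles with $\partial D$. Collapsing the necks gives
a map
$$P\to Q\vee\dots\vee Q\vee T ,$$
where each copy of $Q$ is attached at the same interior point $q$.

Let $\beta:T\to F$ be a map that sends the base point to $\varphi(q)$. Together with
the $k$ copies of $\varphi$, it defines a map $\psi:P\to F$, and hence a section over
$P$. Each boundary circle of $P$ is attached to a copy of $C^\circ$. If the circle is
the $i$-th boundary circle of a copy of $Q$, we extend the section over that copy of
$C^\circ$ by $\sigma_i$. We obtain a section $\sigma_\beta$ over $\widetilde C$.

We compute its self-intersection. Let $A$ be the closed surface formed by $Q$ and $m$
copies of $C^\circ$. The bundles $\varphi^*T_F$ and $\sigma_i^*T_{X/M}$ glue to an
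oriented plane bundle on $A$. Let $a$ be its Euler number, which does not depend on
$d$. The vertical tangent bundle along $\sigma_\beta$ is pulled back from
$A\vee\dots\vee A\vee T$, by a map that has degree one onto each summand. Hence
\eqref{adj} gives
$$\sigma_\beta^2=ka+(2-2g)\deg\beta .$$

Put $j=\lfloor(h-kc-1)/g\rfloor$. The genus of $T$ is at least $jg+1$, so $T$
collapses onto a wedge of a torus and $j$ copies of $F$. Define $\beta_\nu$, for
$\nu\in\bZ$, as follows. On each copy of $F$, take a based orientation-reversing
homeomorphism. On the torus, take the projection to one circle factor followed by
$\gamma^\nu$, where $\gamma$ is a fixed based loop with $[\gamma]\neq0$ in $H$. Then
$\deg\beta_\nu=-j$, and
$$\sigma_{\beta_\nu}^2=ka+(2g-2)j .$$
Since $k\leq d$, whereas $j$ grows quadratically with $d$, this is positive for large
$d$.

Finally, homotopic sections give homotopic maps $\psi:P\to F$. A fixed loop in the
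handle of $P$ that corresponds to the torus is sent by $\psi$ to $\nu[\gamma]\in H$.
The sections $\sigma_{\beta_\nu}$ are therefore pairwise non-homotopic.
\end{proof}

\section{The Abel--Jacobi class}\label{sec-aj}

In this section and the next we assume that $H^\Gamma=0$, except in \S\ref{end}.

\subsection{Definition}

The exponential sequence of the Jacobian,
$$0\to\cH\to R^1f_*\mathcal O_X\to J\to0,$$
is exact as a sequence of sheaves of holomorphic sections, on $M$ and on each curve of
degree $d$. If $W$ is one of these varieties, its coboundary gives a homomorphism
$$\cl:J(W)\to\h^1(W,\cH).$$
The same coboundary is defined for continuous sections of $J$, and it vanishes on
those that are homotopic to zero.

\subsection{Injectivity}

The following lemma is classical. We include its short proof.

\begin{lem}\label{inj}
Let $B$ be a curve of degree $d$. Then $\cl$ is injective on $J(B)$ and on $J(M)$.
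Moreover, restriction $\BPic_{X/M}(M)\to\BPic_{X/M}(B)$ is injective, and both groups
are countable.
\end{lem}

\begin{proof}
Let $b$ be the genus of $B$. The group $\pi_1(B)$ has no non-zero invariants in
$\h^1(F,\bZ)\simeq H$, so $b_1(X_B)=2b$. Hodge theory gives
$h^1(\mathcal O_{X_B})=b$. The Leray spectral sequence gives
$$h^1(\mathcal O_{X_B})=b+h^0(B,R^1f_*\mathcal O_{X_B}).$$
So the last term is zero, and $\cl$ is injective on $J(B)$.

If $\xi\in J(M)$ has class zero, it vanishes on every curve of degree $d$. These
curves cover a dense subset of $M$, so $\xi=0$.

A section of $\BPic_{X/M}$ that vanishes on $B$ has degree zero. Its class is zero,
because $\h^1(M,\cH)\to\h^1(B,\cH)$ is injective, $\pi_1(B)\to\Gamma$ being
surjective. So the section is zero. Countability follows from that of $\h^1(B,\cH)$.
\end{proof}

\section{Consequence of injectivity along a pencil}\label{sec-pencil}

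\subsection{A pencil that avoids the boundary}

Suppose that $d\geq\max(1,\#Z)$. Fix a form $u$ of degree $d$ that vanishes on $Z$ but
not identically on $\overline M$, for instance a product of linear forms. For
$s\in U_d$ put
$$Y_s=\{(x,t)\in\overline M\times\mathbb A^1:s(x)+tu(x)=0\}.$$
This scheme is proper over $\mathbb A^1$. It lies in $M\times\mathbb A^1$, because
$s+tu$ agrees with $s$ on $Z$.

\begin{lem}\label{pencil}
For $s$ in a dense open subset $U'_d$ of $U_d$, the surface $Y_s$ is smooth and
irreducible, the projection $Y_s\to M$ is birational, and all critical points of
$Y_s\to\mathbb A^1$ are non-degenerate.
\end{lem}

\begin{proof}
For general $s$, the curve $B_s$ meets the reduced curve $\{u=0\}$ transversally at
smooth points. At such a point $du$ is a multiple of the differential of a reduced
local equation, so $ds+t\,du\neq0$ for all $t$. Thus $Y_s\to\mathbb A^1$ is smooth
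above the finitely many base points of the pencil.

Over $M_u=M\setminus\{u=0\}$, the surface $Y_s$ is the graph of $-s/u$. This graph is
dense, since $Y_s$ has pure dimension $2$. As $s$ varies, the differentials of the
functions $s/u$ span the cotangent space at each point of $M_u$. So the variety of
pairs $(s,x)$ with $d(s/u)_x=0$ is smooth, of the same dimension as the space of
forms. A general $s$ is a regular value of its first projection, which means that
$s/u$ has non-degenerate critical points.
\end{proof}

\subsection{Extension of holomorphic sections}

We use Weil's extension theorem: a rational section of an abelian scheme over a smooth
variety is defined everywhere \cite[8.4, Corollary 6]{BLR}. The statement is local for
the \'etale topology, so it also holds for torsors under abelian schemes.

\begin{prop}\label{extend}
If $d\geq\max(1,\#Z)$ and $s\in U_d$ is very general, then every section of
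$\BPic_{X/M}$ over $B_s$ extends to $M$.
\end{prop}

\begin{proof}
Each $\BPic^k_{X/M}$ is projective over $M$. By the theory of Hilbert schemes, the
pairs $(s,\xi)$ with $s\in U_d$ and $\xi\in\BPic_{X/M}(B_s)$ are parametrized by a
countable disjoint union $\mathcal S$ of schemes of finite type over $U_d$. The fibres
of $\mathcal S\to U_d$ are countable by Lemma \ref{inj}. So each reduced irreducible
component of $\mathcal S$ is quasi-finite over $U_d$, and the locus where it is not
\'etale over $U_d$ has non-dense image. Choose $s\in U'_d$ outside all these images,
and let $\xi\in\BPic^k_{X/M}(B_s)$.

A component of $\mathcal S$ through $(s,\xi)$ is \'etale over $U_d$ at that point.
Restrict it to the line $t\mapsto s+tu$. We obtain a smooth irreducible locally closed
curve $T_0\subset\mathcal S$ through $(s,\xi)$ that is \'etale over $\mathbb A^1$. Let
$T_1\to\mathbb A^1$ be the normalization of $\mathbb A^1$ in the function field of
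$T_0$. It is finite, and $T_0$ is open in $T_1$. On the surface
$Y'=Y_s\times_{\mathbb A^1}T_1$ we have a tautological rational map over $M$,
$$\eta:Y'\dashrightarrow\BPic^k_{X/M}.$$

\emph{The map $\eta$ is a morphism.} By Lemma \ref{pencil}, the singularities of $Y'$
are analytically of the form $xy=\tau^e$. They are normal, and are resolved by chains
of rational curves. By Weil's theorem, $\eta$ is a morphism on the resolution. Each
exceptional chain lies over a single point of $M$. It therefore maps to a complex
torus, and is contracted. Hence $\eta$ descends to $Y'$.

\emph{The map $T_1\to\mathbb A^1$ is unramified.} Near a point of $T_1$, write it as
$t=t_0+\tau^e$, and let $\zeta$ be a primitive $e$-th root of unity. The rotation
$\theta(x,\tau)=(x,\zeta\tau)$ commutes with the projection to $M$, and fixes the fibre
$\tau=0$ pointwise. So $\eta\circ\theta-\eta$ is a holomorphic map to $J$ over $M$ that
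vanishes on this fibre.

By properness, its restriction to a nearby fibre stays in a tubular neighbourhood of
the zero section, and is thus homotopic to zero. For small $\tau\neq0$ the fibre is a
curve of degree $d$, so this restriction is zero by Lemma \ref{inj}. The points $\tau$
and $\zeta\tau$ of $T_0$ therefore give the same section over the same curve. As
$T_0\subset\mathcal S$, they are equal, and $e=1$.

The affine line is simply connected, so $T_1=\mathbb A^1$ and $Y'=Y_s$. Since
$Y_s\to M$ is birational, $\eta$ is a rational section of $\BPic^k_{X/M}$ over $M$. By
Weil's theorem it is a section. Its pull-back to $Y_s$ is $\eta$, so it restricts to
$\xi$ on the fibre $B_s$ over $t=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

A splitting of $(\ast_B)$ induces one of $(\ast_B)^{ab}$. So assertion (1), for which
no assumption on $H^\Gamma$ is made, follows from \eqref{abel2} and Proposition
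\ref{sections}.

The bijectivity in (2) follows from Lemma \ref{inj} and Proposition \ref{extend}.
Consider a section of $\BPic^1_{X/M}$ over $M$ that does not factor through the closed
subscheme $X$. It lands in $X$ only over a proper closed subset of $M$, which contains
finitely many curves. There are countably many such sections, so a very general $B$ is
none of these curves. For such a $B$, the extension to $M$ of a holomorphic section of
$X_B$ factors through $X$. \qed

\section{Examples}\label{sec-ex}

\subsection{Complete curves in the moduli space}\label{sec-moduli}

We use two known results, valid for $g\geq3$.

\begin{thm}[Morita \cite{Mor89}]\label{Morita}
One has $\h^1(\Mod_g,H)=0$.
\end{thm}

\begin{thm}[Strong Franchetta theorem, \cite{Mes,Kou}]\label{Franchetta}
Every rational section of the universal Picard scheme over $M_g$ is an integral
multiple of the canonical class.
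\end{thm}

\begin{lem}\label{surface}
For every $g\geq3$ there are $\overline M$, $M$ and $f:X\to M$ as in the introduction
such that the monodromy $\Gamma\to\Mod_g$ is an isomorphism.
\end{lem}

\begin{proof}
Let $M_g^*$ be the Satake compactification of $M_g$, that is, the normalization of the
closure of the Torelli locus in the minimal compactification of $A_g$. It is
projective, and $M_g^*\setminus M_g$ has codimension $2$.

Suppose that $g\geq4$. The curves with non-trivial automorphisms form a locus of
codimension $g-2\geq2$. Its complement $W\subset M_g$ is smooth and carries a universal
curve. The preimage of $W$ in Teichm\"uller space is simply connected, so
$\pi_1(W)=\Mod_g$. Let $\overline M$ be the intersection of $M_g^*$ with $3g-5$ general
hyperplanes, and put $M=\overline M\cap W$. Bertini's theorem and Theorem \ref{Lef}
give the result. The case $g=3$ is treated in Appendix \ref{app}.
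\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Take the family of Lemma \ref{surface}. The group $\Gamma$ acts on $H$ through the full
symplectic group, so $H^\Gamma=0$ and $H_\Gamma=0$. In particular $m=1$.

We claim that $\BPic_{X/M}(M)$ is generated by $\omega_{X/M}$. By Lemma \ref{inj} and
Theorem \ref{Morita} we have $J(M)=0$. So the degree embeds $\BPic_{X/M}(M)$ in $\bZ$.
Let $\vartheta$ be the generator of positive degree, and write
$\omega_{X/M}=r\vartheta$. The isomorphism classes of $r$-th roots of the canonical
bundle form a finite \'etale cover of the moduli stack of curves. The value of
$\vartheta$ on one fibre is a point of this cover which is fixed by $\Gamma=\Mod_g$. It
thus defines a section of the cover. By Theorem \ref{Franchetta} we get $r=1$, which
proves the claim.

Let $B$ be a very general curve of degree $d\geq d_0$, and put $S=X_B$. The monodromy
is surjective by \S\ref{curves}, so $S\to B$ is not isotrivial. Theorem \ref{main}(1)
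provides the continuous sections. A curve in $S$ is a divisor, and so defines an
element of $\BPic_{X/M}(B)$. By Theorem \ref{main}(2) this element is a multiple of
the canonical class. Its degree on the fibres is therefore divisible by $2g-2$.
\end{proof}

\begin{rem}
For the absence of holomorphic sections, ``very general'' can be replaced by
``general''. Indeed $\omega_{X/M}\otimes f^*\mathcal O(k)$ is ample for large $k$, and
its degree on sections over curves of degree $d$ is bounded, by \eqref{adj} and Theorem
\ref{MW}. These sections are thus parametrized by a scheme of finite type. Its image in
$U_d$ is constructible and misses the very general point, so it is not dense. In
particular there are examples defined over $\overline{\mathbb Q}$ with continuous
sections and no holomorphic one, in every genus $g\geq3$.
\end{rem}

\subsection{Sections that never become holomorphic}

Let $S\to B$ be a Kodaira fibration, with fibre genus $g$ and base genus $b$, and let
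$\sigma$ be a continuous section. For $n\geq1$, let $\Pi_n$ be the kernel of
$\pi_1(F)\to H/nH$. It is a characteristic subgroup, so
$\Pi_n\rtimes\sigma_*\pi_1(B)$ is a subgroup of finite index of $\pi_1(S)$. Let
$\pi:S_n\to S$ be the corresponding finite \'etale cover.

The fibre $F_n$ of $S_n\to B$ is connected, with fundamental group $\Pi_n$. The
relative canonical class of $S_n$ is $\pi^*K$, so $S_n\to B$ is a Kodaira fibration by
Theorem \ref{Ara}. By construction $\sigma$ lifts to $S_n$.

\begin{prop}\label{constant}
If $n>g(4b-4)$, then every continuous section of $S_n\to B$ has self-intersection
$\sigma^2$.
\end{prop}

\begin{proof}
Let $\tau$ be the image in $S$ of such a section. By \eqref{adj} it has the same
self-intersection as that section. Both $\sigma$ and $\tau$ lift to $S_n$.

Let $\alpha\in\h^2(S,\bZ/n)$ vanish on $F$. In the Leray spectral sequence, $\alpha$ has
a class in $\h^1(B,\h^1(F,\bZ/n))$. The class of $\pi^*\alpha$ is its image under the
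map induced by
$$\h^1(F,\bZ/n)\to\h^1(F_n,\bZ/n).$$
This map is zero, since every homomorphism $\pi_1(F)\to\bZ/n$ kills $\Pi_n$. So
$\pi^*\alpha$ comes from $\h^2(B,\bZ/n)$, and takes the same value on all sections of
$S_n$. Hence $\alpha\cdot\sigma=\alpha\cdot\tau$.

Apply this to the reduction of the integral class $\alpha=K-(g-1)(\sigma+\tau)$, which
has degree zero on $F$. By \eqref{adj},
$$\alpha\cdot\sigma-\alpha\cdot\tau=g(\tau^2-\sigma^2).$$
This integer is divisible by $n$. By Theorem \ref{MW} its absolute value is at most
$g(4b-4)$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{never}]
By Theorem \ref{moduli} we can choose $S\to B$ and $\sigma$ with $\sigma^2>0$. Take
$n>g(4b-4)$. The sequence of $S_n\to B$ splits, and all its continuous sections have
positive self-intersection by Proposition \ref{constant}.

Let $S'\to B'$ be a Kodaira fibration with an isomorphic exact sequence. The surfaces
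are aspherical, so the isomorphism is induced by a homotopy equivalence
$\phi:S'\to S_n$. Both have positive signature. Hence $\phi$ has degree $+1$, and
preserves the intersection forms.

A section $\sigma'$ of $S'\to B'$ gives a splitting of the sequence of $S_n$, and so a
continuous section $\tau$ of $S_n\to B$. The homology class of a section is the image
of a generator of $\h_2(\pi_1(B),\bZ)$ under the splitting, so
$\phi_*[\sigma']=\pm[\tau]$. Thus $\sigma'^2=\tau^2>0$. By Theorem \ref{Ara}, $\sigma'$
is not holomorphic.
\end{proof}

\appendix
\section{The case of genus three}\label{app}

In genus $3$ the hyperelliptic locus is a divisor, and the variety $W$ of Lemma
\ref{surface} has to be replaced.

\begin{proof}[Proof of Lemma \ref{surface} for $g=3$]
Let $M_3[3]$ be the fine moduli space of curves with symplectic level $3$ structure,
and $M_3[3]^*$ the normalization of $M_3^*$ in its function field. The group
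$G=\mathrm{Sp}_6(\bZ/3)$ acts on both, and on the universal curve over $M_3[3]$.

Let $\mathbb P$ be the projective space of the regular representation of $G$. The
eigenspaces of a non-trivial element have dimension at most $|G|/2$. So the open set
$\mathbb P^\circ$ on which $G$ acts freely has complement of codimension at least $2$,
and is simply connected. Put
$$W=(M_3[3]\times\mathbb P^\circ)/G,\qquad
\overline W=(M_3[3]^*\times\mathbb P)/G .$$
Then $\overline W$ is integral and projective, and $W$ is a smooth open subset whose
complement has codimension at least $2$. The universal curve descends to $W$, since the
action is free.

Moreover, $W$ is the quotient of the product of Teichm\"uller space and
$\mathbb P^\circ$ by a free and properly discontinuous action of $\Mod_3$. So the
monodromy $\pi_1(W)\to\Mod_3$ is an isomorphism. Cut $\overline W$ by $\dim W-2$ general
hyperplanes, and conclude by Bertini's theorem and Theorem \ref{Lef}.
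\end{proof}

\end{document}
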